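# An elementary proof of the loop density formula for the O(1) model on a cylinder of odd circumference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Povolotsky and Trofimova found the exact density of loops in the O(1) dense loop model on a cylinder of odd circumference, using the Bethe ansatz and hypergeometric solutions of Baxter's equations. We give a short, self-contained proof that stays inside the loop model. Two identities for a pair of tiles give a linear relation for the mean number of loops. A degree count for symmetric polynomials then reduces the density to Euler's beta integral.

## 1. Introduction

Fix $N\ge 0$ and let $L=2N+1$. Divide an infinite vertical cylinder of circumference $L$ into unit squares. In each square, independently and with equal probabilities, place one of two tiles. Each tile carries two arcs joining midpoints of its sides:

- tile $\mathsf a$ joins left to top and bottom to right;
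- tile $\mathsf b$ joins left to bottom and top to right.

This is the O(1) dense loop model, with one tile for each lattice site. Its density of loops is

$$
\nu(L)=\lim_{H\to\infty}\frac{\#\{\text{closed loops contained in rows }1,\dots,H\}}{LH}.
$$

**Theorem** (Povolotsky–Trofimova [1]). *The limit exists almost surely and in mean, and*

$$
\nu(L)=\frac1{2L}\left(3(3N+2)\rho+\frac{3N+1}{\rho}\right)-\frac52,
\qquad
\rho=\prod_{j=0}^{N}\frac{N+1+2j}{N+2+2j}. \tag{1}
$$

*Equivalently, $\nu(1)=0$ and, for $N\ge1$,*

$$
\nu(2N+1)=\frac1{2N+1}\left(
\frac{\Gamma(\frac N2)\,\Gamma(\frac32+\frac{3N}2)}{\Gamma(\frac{3N}2)\,\Gamma(\frac12+\frac N2)}
+\frac{\Gamma(\frac12+\frac N2)\,\Gamma(2+\frac{3N}2)}{\Gamma(1+\frac N2)\,\Gamma(\frac12+\frac{3N}2)}
\right)-\frac52 .
$$

The second form is the one in [1]. It agrees with (1) term by term, by $\Gamma(z+1)=z\Gamma(z)$ and

$$
\rho=\frac{\Gamma(\frac32+\frac{3N}2)\,\Gamma(1+\frac N2)}{\Gamma(\frac12+\frac N2)\,\Gamma(2+\frac{3N}2)} .
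$$

### Previous results

The planar density goes back to Temperley and Lieb [2]. Its closed form $(3\sqrt3-5)/2$ was given by Ziff, Finch and Adamchik [3]. Povolotsky [4] treated cylinders of even circumference.

For odd circumference, the only derivation I know is that of [1], which follows Fridkin, Stroganov and Zagier [5] and Stroganov [6]. It has four stages.

1. Map the loops to the six-vertex model and apply the algebraic Bethe ansatz.
2. Solve Baxter's $T$–$Q$ equation and its conjugate in hypergeometric functions.
3. Differentiate the eigenvalue and the quantum Wronskian with respect to the anisotropy.
4. Evaluate eight hypergeometric expressions by a generalization of Kummer's theorem, and simplify the resulting sums of gamma quotients.

That derivation also takes for granted that the leading eigenvalue is described by two Bethe polynomials which depend differentiably on the anisotropy.

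### What is new

The contribution of this paper is the proof, which uses none of these four stages and no such assumption. We write $\nu(L)=v(1/2)$ for a polynomial $v$ of degree at most $L$ with $v(p)=v(1-p)$. There are then two new steps.

- The polynomial satisfies the linear relation $v(p)+v\big(\frac p{p-1}\big)=\frac{p^2}{p-1}+O(p^L)$ (Lemma 3).
- This relation forces a three-term symmetric sum to factor completely (Lemma 4). Evaluating the sum at one point gives (1).

The tools behind these steps are known, and we prove what we need of them. Lemma 2 is Baxter's commutation argument [7]; see [8] for its role in this model. Identity (5) is a form of the inversion relation of Stroganov [9] and Baxter [7]; see [10] for loop transfer matrices. The integrals in Section 4 appear in the theory of quasi-invariants of the symmetric group [11, 12].

## 2. The density as a value of a polynomial

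A *pattern* is a partition of the $L$ midpoints on a horizontal lattice circle into $N$ pairs and one singleton. Think of each pair as joined by a strand below the circle, and of the singleton as the end of a strand that never returns. We record only which points are joined, and we do not require planarity.

Placing a row $\omega\in\{\mathsf a,\mathsf b\}^L$ on top of a pattern $\alpha$ produces a new pattern $\alpha\omega$ and closes some number $\ell(\alpha,\omega)$ of loops. Give weight $1-p$ to $\mathsf a$, weight $p$ to $\mathsf b$, and weight $n$ to each loop. The transfer matrix is

$$
T_n(p)_{\alpha\beta}=\sum_{\omega:\ \alpha\omega=\beta}(1-p)^{\#\mathsf a(\omega)}\,p^{\#\mathsf b(\omega)}\,n^{\ell(\alpha,\omega)} .
$$

If $\mathbf 1$ is the column vector of ones, then

$$
T_1(p)\mathbf 1=\mathbf 1\qquad\text{for all }p. \tag{2}
$$

Call $(\mathsf{ba})^N\mathsf a$ the *reset row*. Whatever lies below it, it joins its top points in the pairs $\{1,2\},\dots,\{2N-1,2N\}$. So the Markov chain $T_1(1/2)$ has a state that can be reached from every state, and hence has a unique stationary distribution $\pi$. Regard $\pi$ as a row vector and define

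$$
v(p)=\frac1L\,\frac{\partial}{\partial n}\,\pi\, T_n(p)\,\mathbf 1\,\Big|_{n=1}.
$$

Thus, for $0\le p\le 1$, $Lv(p)$ is the mean number of loops closed when a row with parameter $p$ is placed on a pattern with law $\pi$.

**Lemma 1.** *The function $v$ is a polynomial of degree at most $L$, and $v(p)=v(1-p)$. The limit $\nu(L)$ exists almost surely and in mean, and equals $v(1/2)$.*

*Proof.* The degree bound is clear. Left–right reflection exchanges $\mathsf a$ and $\mathsf b$, and it preserves $\pi$ by uniqueness. This gives the symmetry.

Let $(\omega_j)_{j\in\mathbb Z}$ be the rows of the random tiling. Almost surely, reset rows occur arbitrarily far down. So the rows up to $j$ connect the top points of row $j$ according to a pattern $\alpha_j$, and $\alpha_j=\alpha_{j-1}\omega_j$. The law of $\alpha_j$ does not depend on $j$, and $\omega_j$ is independent of $\alpha_{j-1}$. Hence this law is $\pi$.

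The number of loops whose highest row is $j$ is $\ell_j=\ell(\alpha_{j-1},\omega_j)$, which has mean $Lv(1/2)$. The sequence $(\ell_j)$ is bounded and is a shift-equivariant function of the i.i.d. rows, so the ergodic theorem applies to it. Finally, $\ell_1+\dots+\ell_H$ differs by at most $L$ from the number of loops contained in rows $1,\dots,H$, because each extra loop crosses the bottom of row 1. ∎

## 3. Two identities for a pair of tiles

A *diagram* is a pairing of a set of endpoints. We glue diagrams along endpoints, replace each closed loop by a factor $n$, and extend linearly. An identity between linear combinations of diagrams remains true inside any larger picture.

Read a tile as a two-strand diagram with inputs (left, bottom) and outputs (top, right). Then $\mathsf a$ is the identity. The tile $\mathsf b$ is the diagram $e$ that joins the two inputs to each other and the two outputs to each other.

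Two consecutive rows form a ring of $L$ *columns*. Read a column as a three-strand diagram:

```
          out 1
         +-----+
   in 1  |     |  out 2
         +-----+
   in 2  |     |  out 3
         +-----+
          in 3
```

The lower tile acts first, on strands 2 and 3. The upper tile then acts on strands 1 and 2. Write $e_i$ for $e$ acting on strands $i$ and $i+1$, and compose from left to right. Following the strands gives the Temperley–Lieb relations

$$
e_i^2=ne_i,\qquad e_1e_2e_1=e_1,\qquad e_2e_1e_2=e_2 .
$$

Attaching $e$ to the two left ends of a column is left multiplication by $e_1$. Attaching it to the two right ends is right multiplication by $e_2$.

**Lemma 2.** *$\pi T_1(p)=\pi$ for all $p$.*

*Proof.* Take $n=1$. For $x,y>0$, consider the column $D(x,y)=(1+xe_2)(1+ye_1)$, and put $z=(x-y)/(1+y+xy)$. Then

$$
(1+ze_1)\,D(x,y)=D(y,x)\,(1+ze_2). \tag{3}
$$

Indeed, $y+z+yz+xyz=x$, so both sides expand to

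$$
1+xe_1+xe_2+xz\,e_1e_2+xy\,e_2e_1 .
$$

Since $1+z>0$, the element $1+ze$ has the inverse $1-\frac z{1+z}e$. By (3), $D(y,x)$ is obtained from $D(x,y)$ by attaching $1+ze$ on the left and its inverse on the right. In a ring of columns these attachments cancel between neighbours.

Up to a common scalar, the rings made from $D(x,y)$ and $D(y,x)$ act as the products of $T_1(\frac x{1+x})$ and $T_1(\frac y{1+y})$ in the two orders. Hence the matrices $T_1(p)$, $0<p<1$, commute.

For such $p$, the probability vector $\pi T_1(p)$ is therefore stationary for $T_1(1/2)$, so it equals $\pi$. The identity is polynomial in $p$, so it holds for all $p$. ∎

**Lemma 3.** *As $p\to0$,*

$$
v(p)+v\Big(\frac p{p-1}\Big)=\frac{p^2}{p-1}+O(p^L). \tag{4}
$$

*Proof.* For $(p,n)$ near $(0,1)$ put $q=-p/(1+(n-2)p)$, so that

$$
p+q+(n-2)pq=0,\qquad (1-p)(1-q)=1+(n-1)pq .
$$

The product $T_n(p)T_n(1-q)$ is the action of a ring of $L$ copies of the column

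$$
\big((1-p)+pe_2\big)\big(q+(1-q)e_1\big)=(1-p)(1-q)\,e_1+E,
$$

where

$$
E=(1-p)q+pq\,e_2+p(1-q)\,e_2e_1 .
$$

Suppose the two right ends of a column are joined from outside. Then each of $1$, $e_2$, $e_2e_1$ becomes the diagram joining "in 1" to "out 1" and "in 2" to "in 3". Only $e_2$ also produces a loop. So $E$ becomes zero, because

$$
(1-p)q+npq+p(1-q)=0 .
$$

Now expand the ring, choosing the $e_1$ term or $E$ in each column. The column $e_1$ joins its own two left ends, so it kills an $E$ immediately to its left. On a ring, every mixed choice contains such an adjacent pair. Only the two constant choices survive.

A ring of columns $e_1$ joins each bottom point to the point directly above it and has no loops, so it acts as the identity. The coefficients of $E$ are divisible by $p$. Therefore

$$
T_n(p)\,T_n(1-q)=\big(1+(n-1)pq\big)^L\,\mathrm{Id}+p^L M(p,n), \tag{5}
$$

with $M$ analytic near $(0,1)$.

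Multiply (5) by $\pi$ on the left and by $\mathbf 1$ on the right, and differentiate in $n$ at $n=1$. The dependence of $q$ on $n$ contributes nothing on the left side, by (2). Using (2) and Lemma 2 for the other two terms, we get

$$
Lv(p)+Lv(1-q)=Lpq+O(p^L),\qquad q=\frac p{p-1}.
$$

Since $v(1-q)=v(q)$, this is (4). ∎

For example, put $s=p(1-p)$. Lemmas 1 and 3 force $v=s/3$ for $L=3$, and $v=(9s+s^2)/25$ for $L=5$. At $s=1/4$ these give $\nu(3)=1/12$ and $\nu(5)=37/400$.

## 4. Computing $v(1/2)$

We first remove the term $p^2/(p-1)$ from (4). Put

$$
\mu(p)=v(p)+\frac1{p(1-p)}-\frac32 .
$$

Then $\mu(p)=\mu(1-p)$ and $\nu(L)=\mu(1/2)-5/2$. For $q=p/(p-1)$ we have

$$
\frac1{p(1-p)}+\frac1{q(1-q)}=3-pq .
$$

So Lemmas 1 and 3 give, as $p\to0$,

$$
\mu(p)=\frac1p+O(1),\qquad
\mu\Big(\frac1p\Big)=O(p^{-L}),\qquad
\mu(p)+\mu\Big(\frac p{p-1}\Big)=O(p^L). \tag{6}
$$

The three arguments $p$, $1/p$, $p/(p-1)$ describe the position of each of the points $0,p,1$ relative to the other two. This suggests treating three points symmetrically.

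Work on the plane $x_1+x_2+x_3=0$, and put

$$
\Delta=(x_1-x_2)(x_1-x_3)(x_2-x_3),\qquad \sigma=\tfrac12(x_1^2+x_2^2+x_3^2).
$$

For $r\in\{0,1\}$ define

$$
I_{ij}=\int_{x_i}^{x_j}t^r\big[(t-x_1)(t-x_2)(t-x_3)\big]^N\,dt,
\qquad
S_r=\sum_{i<j}\mu\Big(\frac{x_k-x_i}{x_j-x_i}\Big)\,I_{ij}^2,
$$

where $k$ is the index other than $i$ and $j$.

**Lemma 4.** *For $r\in\{0,1\}$,*

$$
S_r=(-1)^{N+r}\,C\,\kappa^r\,\Delta^{2N}\sigma^{r+1},
\qquad
C=\frac{6\,N!^3}{L\,(3N+1)!},\quad
\kappa=\frac{3N+1}{3(3N+2)} .
$$

*Proof.* Let $F=S_r/\Delta^{2N}$. Since $\mu(p)=\mu(1-p)$, each summand of $S_r$ is unchanged when $i$ and $j$ are exchanged. Hence $F$ is symmetric in $x_1,x_2,x_3$.

Each $I_{ij}$ is a homogeneous polynomial of degree $3N+r+1$, and the only finite poles of $\mu$ are $0$ and $1$. So $F$ is a homogeneous rational function of degree $2r+2$ whose denominator is a product of factors $x_i-x_j$.

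We show that $F$ has no pole on $x_1=x_2$. Take

$$
(x_1,x_2,x_3)=(0,p,1)-\tfrac{1+p}{3}(1,1,1),\qquad p\to0 .
$$

Then $\Delta^{2N}=p^{2N}(1-p)^{2N}$ and $\sigma\to1/3$. Put $U=I_{12}$ and $V=I_{23}$, so that $I_{13}=U+V$. After a translation, $U$ and $V$ are the integrals of

$$
\big(t-\tfrac{1+p}3\big)^r\,[t(t-p)(t-1)]^N
$$

over $[0,p]$ and $[p,1]$. Substitute $t=pu$ in the first and let $p\to0$ in the second. With Euler's beta integral $B(a,b)=\int_0^1u^{a-1}(1-u)^{b-1}du$, this gives

$$
\begin{aligned}
U&=\big(-\tfrac13\big)^r B(N+1,N+1)\,p^L+O(p^{L+1}),\\
V&=(-1)^N\kappa^r B(2N+1,N+1)+O(p).
\end{aligned}
$$

For $r=1$ we used

$$
\frac{B(2N+2,N+1)}{B(2N+1,N+1)}-\frac13=\frac{2N+1}{3N+2}-\frac13=\kappa .
$$

Expanding $I_{13}^2=(U+V)^2$, we have

$$
S_r=\Big[\mu(p)+\mu\Big(\frac1p\Big)\Big]U^2
+\Big[\mu(p)+\mu\Big(\frac p{p-1}\Big)\Big]V^2
+2\mu(p)\,UV .
$$

By (6), the first two terms are $O(p^L)$ and the third is $2UV/p+O(p^L)$. Since $L=2N+1$ and $B(N+1,N+1)B(2N+1,N+1)=C/6$, it follows that

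$$
F\longrightarrow(-1)^{N+r}\,C\,\kappa^r\,3^{-r-1}\qquad(p\to0). \tag{7}
$$

Write $F$ in lowest terms, with homogeneous numerator and denominator. If $x_1-x_2$ divided the denominator, the numerator could not vanish at $(-\frac13,-\frac13,\frac23)$, and $F$ would be unbounded as $p\to0$. This contradicts (7). By symmetry no $x_i-x_j$ divides the denominator, so $F$ is a polynomial.

A symmetric polynomial on our plane is a polynomial in $\sigma$ and $x_1x_2x_3$, which have degrees 2 and 3. Since $F$ is homogeneous of degree $2r+2\in\{2,4\}$, it is a constant multiple of $\sigma^{r+1}$. The limit (7) gives the constant. ∎

**Proof of the Theorem.** Evaluate Lemma 4 at $(x_1,x_2,x_3)=(-1,0,1)$. Here $\Delta^2=4$, $\sigma=1$, and the integrand is $t^{N+r}(t^2-1)^N$. Put

$$
b_r=2\int_0^1t^{N+r}(1-t^2)^N\,dt
=B\Big(\frac{N+r+1}2,\,N+1\Big)
=\frac{2^{N+1}N!}{\prod_{j=0}^N(N+r+1+2j)} .
$$

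We have $I_{12}^2=I_{23}^2=b_r^2/4$, and their coefficients in $S_r$ are $\mu(2)$ and $\mu(-1)=\mu(2)$. The remaining square $I_{13}^2$ has coefficient $\mu(1/2)$. It equals $b_r^2$ if $N+r$ is even and $0$ if $N+r$ is odd. So Lemma 4 reads

$$
\begin{aligned}
\tfrac12\mu(2)+\mu(\tfrac12)&=\phantom{-}4^NC\kappa^r/b_r^2 &&\text{if $N+r$ is even},\\
\tfrac12\mu(2)&=-4^NC\kappa^r/b_r^2 &&\text{if $N+r$ is odd}.
\end{aligned}
$$

Each case occurs for exactly one $r\in\{0,1\}$. Subtracting the two equations gives

$$
\mu(\tfrac12)=4^NC\Big(\frac1{b_0^2}+\frac{\kappa}{b_1^2}\Big).
$$

The product formula for $b_r$ gives

$$
\frac{b_1}{b_0}=\rho,\qquad
b_0b_1=\frac{4^{N+1}N!^3}{(3N+2)!},\qquad\text{and so}\qquad
4^NC=\frac{3(3N+2)}{2L}\,b_0b_1 .
$$

Therefore

$$
\nu(L)+\frac52=\mu(\tfrac12)=\frac{3(3N+2)}{2L}\Big(\rho+\frac\kappa\rho\Big),
$$

which is (1). ∎

## 5. The percolation form of the result

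In [1] the formula is also stated as a density of clusters. For completeness we include the correspondence, following [1].

Lift the tiling to the cylinder of circumference $2L$, and colour the tile corners black and white in chessboard fashion. In each tile draw the diagonal that misses the two arcs. It joins two corners of the same colour. The black diagonals are the open bonds of *half-turn self-dual percolation*, and the white ones are the open dual bonds. Since $L$ is odd, the half-turn of this cylinder preserves the tiling and exchanges the colours.

**Corollary.** *The number of finite black clusters per black site is $\nu(L)$.*

*Proof.* On the original cylinder, any finite block of rows has an odd number of strand ends on its bottom. So some strand crosses the block from bottom to top. Strands cross neither each other nor the diagonals, so no loop and no finite cluster winds around either cylinder.

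As in the plane, taking outer boundaries is therefore a bijection from the finite clusters of both colours to the loops of the doubled cylinder. Each loop of the original cylinder lifts to two loops exchanged by the half-turn. Exactly one of them is the outer boundary of a black cluster.

Thus finite black clusters are in bijection with the original loops. A cluster and its loop have the same vertical extent, up to one row at each end. There are $L$ black sites per row, so the two densities agree. ∎
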